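\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calL}{\mathcal{L}^1}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\Di}{\mathrm{Dini}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\supp}{supp}

\title[Sharp gradient estimates of $q$-harmonic functions]{Sharp gradient estimates of $q$-harmonic functions for arbitrary Kato potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all potentials $q$ for which positive solutions of $\Delta^{\alpha/2}u+qu=0$ in an open set $D\subset\R^d$ satisfy $|\nabla u|\le Cu/(\dist(\cdot,\partial D)\wedge1)$. More precisely, for every $\alpha\in(0,2)$ and every $q$ which is locally in the Kato class, the scale on which $\log u$ is Lipschitz is comparable, at each point, to a radius computed from $q$ alone. The constants depend only on $d$ and $\alpha$. We also show that a solution is differentiable at a point if and only if it vanishes there or the Riesz potential of $q$ is differentiable there. This sharpens a theorem of Kulczycki on H\"older continuous potentials. As an application we find the optimal modulus of continuity of $q$, with a gradient bound which does not involve the size of $q$.
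\end{abstract}

\maketitle

\section{Introduction}

Fix $\alpha\in(0,2)$, $d\in\N$, an open set $D\subset\R^d$ and a potential $q$ in the local Kato class $\calJ^\alpha_{\loc}(D)$. Let $X_t$ be the isotropic $\alpha$-stable process and $\tau_U$ its exit time from $U$. A Borel function $u$ on $\R^d$ is called \emph{$q$-harmonic} in $D$ if it has the mean value property
$$
u(x)=E^x\Big[\exp\Big(\int_0^{\tau_U}q(X_s)\,ds\Big)u(X_{\tau_U})\Big],\qquad x\in U,
$$
with absolute convergence, for all open $U\Subset D$.

Write $L=(-\Delta)^{\alpha/2}$. By results of Bogdan and Byczkowski \cite{BB1999,BB2000}, such a function is continuous in $D$, is integrable against $(1+|x|)^{-d-\alpha}$, and satisfies
\begin{equation}\label{eq}
Lu=qu\quad\text{in }D
\end{equation}
in the sense of distributions. We call every function with these three properties a \emph{solution}. A solution is \emph{nonnegative} if $u\ge0$ on $\R^d$, and \emph{positive} if in addition $u>0$ on $D$.

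Let $\delta_D(x)=\dist(x,D^c)$. Kulczycki \cite{K2013} proved that for $\alpha\le1$, $D$ bounded and $q$ H\"older continuous of order $\eta>1-\alpha$, nonnegative $q$-harmonic functions satisfy
\begin{equation}\label{old}
|\nabla u(x)|\le C\,\frac{u(x)}{\delta_D(x)\wedge1},\qquad x\in D,
\end{equation}
with $C=C(d,\alpha,\eta,q)$. For bounded $q$-harmonic functions he obtained the same bound with $\|u\|_\infty$ in place of $u(x)$. Our aim is to find all potentials for which \eqref{old} holds, together with the best constant up to a factor depending on $d$ and $\alpha$.

Some of these potentials have solutions which are Lipschitz but not differentiable. Therefore we always read $|\nabla u(x)|$ as $\limsup_{y\to x}|u(y)-u(x)|/|y-x|$, and treat differentiability separately. The Lipschitz constant of $f$ on $U$ is denoted by $\Lip(f,U)$, or by $\Lip(f)$ if $U=\R^d$.

We call $q$ \emph{$A$-admissible} in a ball $B=B(x,r)\subset D$ if
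\begin{equation}\label{adm1}
q=LW-m\quad\text{in }B
\end{equation}
in the sense of distributions, where $W:\R^d\to\R$ and $m:B\to[0,\infty)$ satisfy
\begin{equation}\label{adm2}
\|W\|_\infty+r\Lip(W)\le A,\qquad m(y)\le e^{A|y-z|/r}m(z),\quad y,z\in B.
\end{equation}
The size of $m$ is not restricted. For $x\in D$ and a positive solution $u$ put
\begin{align*}
r_q(x)&=\sup\{r:\ B(x,r)\subset D,\ q\text{ is $1$-admissible in }B(x,r)\},\\
\ell_u(x)&=\sup\{r:\ B(x,r)\subset D,\ \Lip(\log u,B(x,r))\le1/r\},
\end{align*}
where $\sup\emptyset=0$. Our main theorem says that these two radii are comparable.

\begin{theorem}\label{main}
Let $\alpha\in(0,2)$ and $d\in\N$. There is $c=c(d,\alpha)$ such that for every open $D\subset\R^d$, every $q\in\calJ^\alpha_{\loc}(D)$ and every positive solution $u$ of \eqref{eq},
\begin{equation}\label{twosided}
c^{-1}r_q(x)\le\ell_u(x)\le c\,r_q(x),\qquad x\in D.
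\end{equation}
If $r_q(x)>0$, then nonnegative solutions and bounded solutions satisfy, respectively,
\begin{equation}\label{grad}
|\nabla u(x)|\le c\,\frac{u(x)}{r_q(x)},\qquad |\nabla u(x)|\le c\,\frac{\|u\|_\infty}{r_q(x)}.
\end{equation}
\end{theorem}

Let $C_u\in[0,\infty]$ be the best constant in \eqref{old} for a positive solution $u$. Since $\ell_u\ge(\delta_D\wedge1)/(2+2C_u)$, the theorem gives
$$
1+C_u\asymp1+\sup_{x\in D}\frac{\delta_D(x)\wedge1}{r_q(x)}
$$
with constants depending only on $d$ and $\alpha$. So finiteness of this supremum is necessary and sufficient for \eqref{old}. In particular, if one positive solution satisfies \eqref{old}, then all of them do.

Existence of the gradient also has an exact criterion. Below $K$ is the fundamental solution of $L$.

\begin{theorem}\label{diff}
Let $\alpha\in(0,2)$, $q\in\calJ^\alpha_{\loc}(D)$, and let $u$ be a solution of \eqref{eq}. Let $U\Subset D$ be open and $V=K*(q1_U)$.
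\begin{enumerate}
\item[(i)] $u$ is differentiable at $z\in U$ if and only if $u(z)=0$ or $V$ is differentiable at $z$.
\item[(ii)] If $V$ is locally Lipschitz, or of class $C^1$, in $U$, then so is $u$. The converse holds if $u$ has no zeros in $U$.
\end{enumerate}
\end{theorem}

Before \cite{K2013}, estimate \eqref{old} had been obtained for $q\in\calJ^{\alpha-1}$ by Cranston and Zhao \cite{CZ1990} when $\alpha=2$, and by Bogdan, Kulczycki and Nowak \cite{BKN2002} when $\alpha\in(1,2)$. For $q=0$ it was later extended to a class of unimodal L\'evy processes \cite{KR2016}. On the analytic side there are local Schauder estimates for nonnegative solutions \cite{JLX2014,CLWX2025}, H\"older estimates for Morrey potentials \cite{F2017}, gradient potential estimates for equations of order $\alpha>1$ \cite{DKLN2024}, and Dini criteria for $C^2$ regularity in the Poisson problem \cite{GKL2018}. Applied to \eqref{eq}, these results give sufficient conditions, with constants depending on a norm of $q$. We are not aware of an earlier condition which is also necessary.

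Our method is analytic. The substitution $u=e^Wv$ removes the rough part $LW$ of the potential at the cost of an operator of lower order. For the Laplacian this device is familiar from the regularity theory of atomic wavefunctions \cite{HHS2001}. The large part $m$ is handled by estimates for $L+\lambda$ which are uniform in $\lambda$. We show that a nonnegative solution is comparable to its weighted $L^1$ norm divided by $1+m$, and that its gradient is bounded by the same quantity. This is a local relative of the ground state estimates of Kaleta and Kulczycki \cite{KK2010}, and the lower bound adapts a touching argument of Ros-Oton and Serra \cite{RS2019}. For necessity we take $W=\log u$, as in the classical passage to the Riccati equation; see \cite{JMV2012}. Describing a potential by a critical radius is in the spirit of Shen \cite{S1995}, although our radius is a different one.

One does not have to search through all decompositions \eqref{adm1} in order to find $r_q$. Let $R_\lambda$ be the kernel of $(L+\lambda)^{-1}$. Fix, once for each dimension, a radial $\chi\in C_c^\infty(B(0,1))$ with $0\le\chi\le1$ and $\chi=1$ on $B(0,3/4)$.

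\begin{proposition}\label{test}
For $B(x,r)\subset D$ let $q_{x,r}(y)=r^\alpha\chi(y)q(x+ry)$. Let $\lambda$ be the smallest number in $[1,\infty)$ such that $R_\lambda*q_{x,r}(0)\ge-1$, and put $N(x,r)=\Lip(R_\lambda*q_{x,r})$. There are $N_0$ and $c$, depending only on $d$ and $\alpha$, such that
$$
r_q(x)\le\sup\{r:\ B(x,r)\subset D,\ N(x,r)\le N_0\}\le c\,r_q(x),\qquad x\in D.
$$
\end{proposition}

In the usual setting of a bounded set and a global Kato potential, the criterion becomes linear in $q$.

\begin{corollary}\label{kato}
Let $\alpha\in(0,2)$, let $D$ be bounded, $q\in\calJ^\alpha$ and $V=K*(q1_D)$. A positive solution $u$ satisfies \eqref{old} for some $C$ if and only if $\delta_D|\nabla V|$ is bounded in $D$.
\end{corollary}

For potentials with a given modulus of continuity we get the following.

\begin{corollary}\label{dini}
Let $\alpha\in(0,2)$ and $|q(x)-q(y)|\le\omega(|x-y|)$ for $x,y\in D$, where $\omega$ is nondecreasing and
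\begin{equation}\label{dinicond}
\Omega(r)=\int_0^r\frac{\omega(t)}{t^{2-\alpha}}\,dt<\infty,\qquad r>0.
\end{equation}
Then every solution is of class $C^1$ in $D$. If $B(x,r)\subset D$ and $u$ is nonnegative, then
\begin{equation}\label{dini1}
|\nabla u(x)|\le c\,\big(r^{-1}+\Omega(r)\big)u(x),
\end{equation}
and if $u$ is bounded, then
\begin{equation}\label{dini2}
|\nabla u(x)|\le c\,\big(r^{-1}+\Omega(r)+q_+(x)^{1/\alpha}\big)\|u\|_\infty.
\end{equation}
Here $c=c(d,\alpha)$.
\end{corollary}

In the situation of \cite{K2013}, where $\omega(t)=Mt^\eta$, optimizing \eqref{dini1} in $r$ gives
$$
|\nabla u(x)|\le c(d,\alpha)\bigg(\frac1{\delta_D(x)}+\Big(\frac{M}{\alpha+\eta-1}\Big)^{1/(\alpha+\eta)}\bigg)u(x).
$$
The absence of $\|q\|_\infty$ is a nonlocal effect: for $\alpha=2$ this bound fails for $q=-\mu^2$, $u=e^{\mu x_1}$ and large $\mu$.

Kulczycki also constructed a potential, H\"older continuous of order $1-\alpha$, and a solution whose gradient fails to exist at one point. The next result strengthens his example and shows that \eqref{dinicond} is optimal.

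\begin{proposition}\label{counter}
Let $\alpha\in(0,1]$, let $D$ be bounded and $z\in D$.
\begin{enumerate}
\item[(i)] If $\omega$ is nondecreasing and concave, $\omega(0)=0$ and $\Omega(1)=\infty$, then there is a bounded $q\le0$ with modulus of continuity $\omega$ such that no positive solution is differentiable at $z$.
\item[(ii)] If $\alpha<1$, then there is a bounded $q\le0$, H\"older continuous of order $1-\alpha$, such that every positive solution is nowhere differentiable in $D$.
\end{enumerate}
In both cases positive $q$-harmonic functions exist.
\end{proposition}

Section 2 fixes notation and recalls known facts. Section 3 contains estimates of the potential and resolvent operators. Theorems \ref{main} and \ref{diff} are proved in Section 4, and the two propositions in Section 5. In Section 6 we derive the corollaries and give examples.

\section{Preliminaries}

The letter $c$ stands for positive constants depending only on $d$ and $\alpha$, whose value may vary. Further dependence is displayed, as in $c(A)$. We write $B_r=B(0,r)$ and use the norms
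\begin{gather*}
\|f\|_U=\sup_U|f|+\Lip(f,U),\qquad \|f\|=\|f\|_{\R^d},\qquad \|f\|_*=\int\frac{|f(y)|\,dy}{(1+|y|)^{d+\alpha}},\\
\|f\|_{\Di}=\|f\|_\infty+\int_0^1\sup_{|x-y|\le t}|f(x)-f(y)|\,t^{\alpha-2}\,dt.
\end{gather*}
We have $\|fg\|_U\le\|f\|_U\|g\|_U$ and $\|f\|_{\Di}\le c\|f\|$. A function given on a closed ball will be extended to $\R^d$, when needed, by composing it with the nearest point projection. This increases neither its supremum nor its modulus of continuity. On an open ball $B$ we have $\Lip(f,B)=\sup_B|\nabla f|$.

Let $\calL=\{f:\|f\|_*<\infty\}$ and let $\nu(z)=c|z|^{-d-\alpha}$ be the L\'evy density of $X_t$. For test functions, $L\psi(x)=\mathrm{p.v.}\int(\psi(x)-\psi(y))\nu(y-x)\,dy$. For $f\in\calL$ the distribution $Lf$ is $\psi\mapsto\int fL\psi$. If $f\in\calL$ vanishes on $B_b$ and $a<b$, then differentiation under the integral sign gives
\begin{equation}\label{far}
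Lf=-\nu*f\ \text{ in }B_b,\qquad \|\nu*f\|_{B_a}\le c(a,b)\|f\|_*.
\end{equation}

For an open set $U$ let $\calF(U)$ consist of those $f\in\calL$ which are locally Lipschitz in $U$, and let $\Lip_c(U)$ be the set of Lipschitz functions with compact support in $U$. For $f\in\calF(U)$ and $\psi\in\Lip_c(U)$ the integral
$$
\calE(f,\psi)=\frac12\iint(f(x)-f(y))(\psi(x)-\psi(y))\nu(y-x)\,dx\,dy
$$
converges absolutely, and it equals $\int fL\psi$ if $\psi$ is smooth. Mollifying $\psi$, we see that if $Lf=g$ in $U$ with $g\in L^1_{\loc}(U)$, then
\begin{equation}\label{form}
\calE(f,\psi)=\int g\psi,\qquad\psi\in\Lip_c(U).
\end{equation}

The fundamental solution $K$ is a multiple of $|x|^{\alpha-d}$ if $\alpha\ne d$, and equals $-\pi^{-1}\log|x|$ if $\alpha=d=1$. In all cases
\begin{equation}\label{gradK}
\nabla K(x)=-c\,x|x|^{\alpha-d-2}.
\end{equation}
For compactly supported $f\in L^1$ we have $K*f\in\calL$ and $L(K*f)=f$. We also use Weyl's lemma: if $h\in\calL$ is continuous in $U$ and $Lh=0$ in $U$, then $h$ is $\alpha$-harmonic, hence smooth, in $U$. For these facts see \cite{BB1999,BB2000}.

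Put $k=1+|K|$. The Kato class $\calJ^\alpha$ consists of those $q$ for which
$$
\lim_{r\to0}\sup_x\int_{B(x,r)}k(x-y)|q(y)|\,dy=0,
$$
and $q\in\calJ^\alpha_{\loc}(D)$ means that $q1_U\in\calJ^\alpha$ for all $U\Subset D$. In this case $K*(qf1_U)$ is continuous on $\R^d$ for bounded $f$, by uniform integrability. Moreover,
$$
\kappa(B)=\sup_{x\in B}\int_Bk(x-y)|q(y)|\,dy
$$
tends to zero with the radius of the ball $B\subset U$. That $q$-harmonic functions are solutions in our sense follows from \cite[Theorem 5.5]{BB1999} and \cite[Theorem 4.1 and (4.7)]{BB2000}.

The transition density $p_t=p^{(d)}_t$ satisfies $p_t(x)\le c\,t(t^{1/\alpha}+|x|)^{-d-\alpha}$ and $\nabla p^{(d)}_t(x)=-2\pi x\,p_t^{(d+2)}(|x|)$; see \cite{BJ2007}. Iterating the identity gives
$$
|\partial^\beta p_t(x)|\le c(\beta)\,t(t^{1/\alpha}+|x|)^{-d-\alpha-|\beta|}.
$$
Hence for $\lambda\ge1$ the kernel $R_\lambda=\int_0^\infty e^{-\lambda t}p_t\,dt$ is smooth away from $0$, and
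\begin{equation}\label{res}
|\partial^\beta R_\lambda(x)|\le c(\beta)\lambda^{-2}|x|^{-d-\alpha-|\beta|},\qquad|\nabla R_\lambda(x)|\le c|x|^{\alpha-d-1}.
\end{equation}
The second bound is obtained by dropping $e^{-\lambda t}$; the integral converges since $\alpha<d+1$. Also $0\le R_\lambda\le R_1\le ck$, and $\lambda R_\lambda(x)=\lambda^{d/\alpha}R_1(\lambda^{1/\alpha}x)$ is a probability density.

Finally, equation \eqref{eq} and the notion of admissibility are invariant under the \emph{scaling} which replaces $u,W$ by $u(x+r\,\cdot)$, $W(x+r\,\cdot)$, and $q,m$ by $r^\alpha q(x+r\,\cdot)$, $r^\alpha m(x+r\,\cdot)$. Clearly $A$-admissibility passes to smaller balls.

\section{Estimates of the potential and resolvent operators}

The first lemma is a version of the classical Dini argument.

\begin{lemma}\label{conv}
Let $E$ be radial, of class $C^1$ on $\R^d\setminus\{0\}$ and zero outside $B_1$, and let $|\nabla E(y)|\le M|y|^{\alpha-d-1}$. If $\|f\|_{\Di}<\infty$, then $E*f\in C^1(\R^d)$ and $\|E*f\|\le cM\|f\|_{\Di}$.
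\end{lemma}

\begin{proof}
Let $E_n$ be the continuous function which equals $E$ outside $B_{1/n}$ and is constant in $B_{1/n}$. Both $|E|$ and $|E_n|$ are dominated in $B_1$ by the integrable function $M\int_{|y|}^1t^{\alpha-d-1}dt$. So $\|E\|_{L^1}\le cM$ and $E_n*f\to E*f$ uniformly. Since $\nabla E_n$ is integrable and odd, $E_n*f\in C^1$ and
$$
\nabla(E_n*f)(x)=\int_{1/n<|y|<1}\nabla E(y)\big(f(x-y)-f(x)\big)\,dy.
$$
These integrals are bounded by $cM\|f\|_{\Di}$ and converge uniformly in $x$.
\end{proof}

\begin{lemma}\label{solve}
If $\|f\|_{\Di}<\infty$, then there is $W\in C^1(\R^d)$ such that $LW=f$ in $B_1$ and $\|W\|\le c\|f\|_{\Di}$.
\end{lemma}

\begin{proof}
Let $f_1=\chi(\cdot/2)f$ and $f_2=f_1-f_1(\cdot-4e_1)$, where $e_1=(1,0,\dots,0)$. Then $f_2=f$ in $B_1$, $\supp f_2\subset B_6$, $\int f_2=0$ and $\|f_2\|_{\Di}\le c\|f\|_{\Di}$. Put $W=K*f_2$. Lemma \ref{conv} applies to $\chi K$, while $(1-\chi)K$ is smooth with bounded gradient. Hence $W\in C^1$ and $|\nabla W|\le c\|f\|_{\Di}$. On $B_{12}$ we have $|W|\le c\|f\|_\infty$, because $K$ is locally integrable. Outside $B_{12}$, \eqref{gradK} and $\int f_2=0$ give $|W(x)|\le c\|f\|_\infty|x|^{\alpha-d-1}\le c\|f\|_\infty$.
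\end{proof}

As a consequence, the admissibility constant improves on small balls.

\begin{lemma}\label{shrink}
If $q$ is $A$-admissible in $B(x,r)$ and $B(y,\theta r)\subset B(x,r)$, then $q$ is $cA\theta^{\alpha/2}$-admissible in $B(y,\theta r)$, with the same function $m$. In particular $r_q(x)\ge r/c(A)$.
\end{lemma}

\begin{proof}
Scale $B(y,\theta r)$ to $B_1$. Then $m$ satisfies \eqref{adm2} in $B_1$ with constant $A\theta\le A\theta^{\alpha/2}$. Also $\Lip(W)\le A\theta$, and
$$
|W(z)-W(0)|\le\min(A\theta|z|,2A)\le2A(\theta|z|)^{\alpha/2}.
$$
Write $W-W(0)=W_1+W_2$, where $W_1=\chi(\cdot/2)(W-W(0))$. We have $\|W_1\|\le cA\theta$, $W_2=0$ in $B_{3/2}$ and $\|W_2\|_*\le cA\theta^{\alpha/2}$. By \eqref{far} and Lemma \ref{solve}, $LW_2=LW_3$ in $B_1$ for some $W_3$ with $\|W_3\|\le cA\theta^{\alpha/2}$. Now replace $W$ by $W_1+W_3$.
\end{proof}

In the next lemma the dependence on $\lambda$ is essential.

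\begin{lemma}\label{resolvent}
Let $\lambda\ge1$ and $\|g\|_{\Di}<\infty$.
\begin{enumerate}
\item[(a)] $\|R_\lambda*g\|\le c\|g\|_{\Di}$.
\item[(b)] If $v\in\Lip_c(\R^d)$ and $(L+\lambda)v=f+g$ in $B_2$, then for every $\eps>0$
$$
\|v\|_{B_1}\le(\eps\wedge\lambda^{-1})\|f\|_{B_2}+c(\eps)\big(\|g\|_{\Di}+\lambda^{-1}\|v\|_{L^1}\big).
$$
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $s\in(0,1]$ with $\int_{B_s}R_1\le\eps$, and put $E=\chi(\cdot/s)R_\lambda$, $S=R_\lambda-E$. Then $\|E\|_{L^1}\le\eps\wedge\lambda^{-1}$. By \eqref{res}, $E$ satisfies the hypothesis of Lemma \ref{conv} with $M=c(\eps)$. Also by \eqref{res}, $S$ is smooth and
$$
|\partial^\beta S(x)|\le c(\eps)\lambda^{-2}(1+|x|)^{-d-\alpha},\qquad|\beta|\le3.
$$
Taking $\eps=1$ we get (a).

The function $\phi=(L+\lambda)S$ satisfies $\|\phi\|\le c(\eps)/\lambda$. On the Fourier side, $(|\xi|^\alpha+\lambda)\hat E+\hat\phi=1$, so $v=E*(L+\lambda)v+\phi*v$. Since $\supp E\subset B_1$, this gives
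$$
v=E*f+E*g+\phi*v\quad\text{in }B_1.
$$
In the norm $\|\cdot\|_{B_1}$ the three terms are at most $\|E\|_{L^1}\|f\|_{B_2}$, $c(\eps)\|g\|_{\Di}$ and $\|\phi\|\,\|v\|_{L^1}$.
\end{proof}

\section{Proof of the main results}

We start with Theorem \ref{diff}, which supplies the qualitative regularity needed for Theorem \ref{main}.

\begin{proof}[Proof of Theorem \ref{diff}]
The statements are local. Fix $z_0\in U$ and $B=B(z_0,r)\Subset U$, with $r\le1/2$ to be chosen. Since $K*(q1_{U\setminus B})$ is smooth in $B$, we may take $V=K*(q1_B)$. The function $h=u-K*(qu1_B)$ is bounded in $B$, and smooth there by Weyl's lemma.

For $x,y,z\in B$ with $y\ne x,z$ we have
\begin{equation}\label{3G}
|K(x-y)-K(z-y)|\,|y-z|\le c|x-z|\big(k(x-y)+k(z-y)\big).
\end{equation}
This is obvious if $|y-z|<2|x-z|$. Otherwise \eqref{gradK} bounds the left side by $c|x-z||y-z|^{\alpha-d}$, and $|y-z|^{\alpha-d}\le ck(z-y)$ because $|y-z|\le1$.

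For $z\in B$ and a bounded Borel function $w$ on $B$, let $[w]_z\in[0,\infty]$ be the infimum of all $M$ such that $|w(x)|\le M|x-z|$ in $B$. Put
$$
T_zw(x)=\int_B\big(K(x-y)-K(z-y)\big)q(y)w(y)\,dy.
$$
Then $\sup_B|T_zw|\le2\kappa(B)\sup_B|w|$, and $[T_zw]_z\le c\kappa(B)[w]_z$ by \eqref{3G}. Choose $r$ so that both factors are at most $1/2$.

Now let $w=u-u(z)$ and $g=h-h(z)+u(z)(V-V(z))$. By the definition of $h$,
\begin{equation}\label{neumann}
w=g+T_zw\quad\text{in }B.
\end{equation}
Thus $w=\sum_{n\ge0}T_z^ng$ with uniform convergence, and
\begin{equation}\label{comp}
\tfrac23[g]_z\le[w]_z\le2[g]_z.
\end{equation}
The functions $u$ and $V$ are bounded in $B$, and $[h-h(z)]_z$ is bounded uniformly in $z\in B(z_0,r/2)$. So \eqref{comp} proves the Lipschitz part of (ii).

Suppose that $u$ or $u(z)V$ is differentiable at $z$. Then $[w]_z<\infty$, by \eqref{comp} in the second case. For small $s$, the part of the integral $T_zw(x)$ over $B\setminus B(z,s)$ is smooth near $x=z$. By \eqref{3G} the part over $B(z,s)$ is bounded by $c\kappa(B(z,s))[w]_z|x-z|$ for $x\in B(z,s)$. Letting $s\to0$ we find that $T_zw$ is differentiable at $z$, with gradient given by the absolutely convergent integral
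$$
\Phi(z)=\int_B\nabla K(z-y)q(y)\big(u(y)-u(z)\big)\,dy.
$$
By \eqref{neumann}, $u-u(z)V$ is differentiable at $z$, with gradient $\nabla h(z)+\Phi(z)$. This proves (i).

If $u$ or $V$ is of class $C^1$ in $U$, then $u$ is locally Lipschitz in $U$. So the integrand of $\Phi(z)$ is bounded by a constant times $k(z-y)|q(y)|$. By uniform integrability $\Phi$ is continuous, and the rest of (ii) follows.
\end{proof}

We turn to the substitution $u=e^Wv$. For a bounded Lipschitz function $W$ define
$$
H_Wv(x)=\int\Big[\big(e^{W(y)-W(x)}-1\big)v(y)-\big(W(y)-W(x)\big)v(x)\Big]\nu(y-x)\,dy.
$$

\begin{lemma}\label{subst}
Let $\|W\|\le A$ and let $U$ be open.
\begin{enumerate}
\item[(a)] If $\|v\|<\infty$, then $H_Wv$ is continuous and $\|H_Wv\|_{\Di}\le c(A)\|W\|\,\|v\|$.
\item[(b)] If $v\in\calL$ vanishes in $U$, then $H_Wv-Lv=e^{-W}\,\nu*(e^Wv)$ in $U$.
\item[(c)] If $v\in\calF(U)$, then $H_Wv$ is continuous in $U$, and for $\psi\in\Lip_c(U)$
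\begin{equation}\label{identity}
\calE(e^Wv,e^{-W}\psi)=\calE(v,\psi)+\calE(W,v\psi)-\int\psi H_Wv.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put $y=x+z$, $a=W(x+z)-W(x)$ and $b=v(x+z)-v(x)$. The square bracket equals
$$
I=(e^a-1)b+(e^a-1-a)v(x).
$$
We have $|a|\le2\|W\|(|z|\wedge1)$ and $|b|\le2\|v\|(|z|\wedge1)$, so $|I|\le c(A)\|W\|\|v\|(|z|\wedge1)^2$. If $x$ moves by at most $t\le1$, then $a$, $b$ and $v(x)$ change by at most $2\|W\|(|z|\wedge t)$, $2\|v\|(|z|\wedge t)$ and $\|v\|t$. Hence $I$ changes by at most $c(A)\|W\|\|v\|$ times
$$
(|z|\wedge1)(|z|\wedge t)\le t^{1-\alpha/2}(|z|\wedge1)^{1+\alpha/2}.
$$
The last factor is integrable against $\nu$. So $H_Wv$ is bounded and H\"older continuous of order $1-\alpha/2>1-\alpha$, with the required bound.

(b) For $x\in U$ we have $H_Wv(x)=e^{-W(x)}\nu*(e^Wv)(x)-\nu*v(x)$ and $Lv(x)=-\nu*v(x)$.

(c) Near any point of $U$, $v$ is the sum of a function as in (a) and a function as in (b). This gives continuity of $H_Wv$ and locally uniform absolute convergence of its integral. Let $L_n$ and $H_{W,n}$ be defined with $\nu1_{\{|z|>1/n\}}$ in place of $\nu$. Comparing integrands we get, pointwise in $U$,
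$$
e^{-W}L_n(e^Wv)=L_nv+vL_nW-H_{W,n}v.
$$
Multiply by $\psi$, integrate, and symmetrize the three terms containing $L_n$. Dominated convergence as $n\to\infty$ yields \eqref{identity}.
\end{proof}

Suppose that $q=LW-m$ in a ball $B$, as in \eqref{adm1}--\eqref{adm2}, and that $u\in\calF(B)$ is a solution in $B$. Let $v=e^{-W}u$. By \eqref{form} the left side of \eqref{identity} is $\int qv\psi$, and $\calE(W,v\psi)=\int(q+m)v\psi$. Therefore
\begin{equation}\label{veq}
Lv+mv=H_Wv\quad\text{in }B.
\end{equation}

\begin{lemma}\label{step}
For every $\eps>0$ there is $a=a(d,\alpha,\eps)\in(0,1]$ with the following property. If $q$ is $a$-admissible in $B_4$ and $u$ is a solution in $B_4$ with $\|u\|_{B_4}<\infty$, then
$$
\|u\|_{B_1}\le\eps\|u\|_{B_4}+c(\eps)\frac{\|u\|_*}{1+m(0)}.
$$
\end{lemma}

\begin{proof}
Put $\lambda=1+m(0)$. By \eqref{adm2}, $\|W\|\le a$ and $\|m-m(0)\|_{B_4}\le ca\lambda$. Let $v=e^{-W}u$, $v_1=\chi(\cdot/4)v$ and $v_2=v-v_1$. Then $v_2=0$ in $B_3$, and
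$$
\|v_1\|\le c\|u\|_{B_4},\qquad\|v_1\|_{L^1}\le c\|u\|_*,\qquad\|u\|_{B_1}\le c\|v_1\|_{B_1}.
$$
By \eqref{veq} and Lemma \ref{subst}(b), $(L+\lambda)v_1=f+H_Wv_1$ in $B_2$, where
$$
f=(1+m(0)-m)v_1+e^{-W}\,\nu*(e^Wv_2).
$$
From \eqref{far} and Lemma \ref{subst}(a),
$$
\|f\|_{B_2}\le c(1+a\lambda)\|u\|_{B_4}+c\|u\|_*,\qquad\|H_Wv_1\|_{\Di}\le ca\|u\|_{B_4}.
$$
Lemma \ref{resolvent}(b), applied with a parameter $\eps'$, now gives
$$
\|u\|_{B_1}\le\big(c\eps'+c(\eps')a\big)\|u\|_{B_4}+c(\eps')\lambda^{-1}\|u\|_*.
$$
Choose first $\eps'$ and then $a$ small enough.
\end{proof}

\begin{lemma}\label{upper}
If $q\in\calJ^\alpha_{\loc}(B_1)$ is $1$-admissible in $B_1$ and $u$ is a solution in $B_1$, then
$$
\|u\|_{B_{1/2}}\le c\,\frac{\|u\|_*}{1+m(0)}.
$$
\end{lemma}

\begin{proof}
By Lemma \ref{solve}, $m=LW'$ in $B_1$ for some bounded Lipschitz $W'$. For open $U\Subset B_1$ the function $K*(q1_U)-W+W'$ is smooth in $U$, by Weyl's lemma. So $u\in\calF(B_1)$ by Theorem \ref{diff}(ii).

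Take $a$ from Lemma \ref{step} for $\eps=2^{-d-5}$. By Lemma \ref{shrink} there is $\theta=\theta(d,\alpha)\in(0,1/8]$ such that $q$ is $a$-admissible, with the same $m$, in every ball contained in $B_1$ of radius at most $3\theta$. Put $\sigma(x)=\theta(3/4-|x|)$ and
$$
M=\sup_{B_{3/4}}\sigma^{d+\alpha}\big(|u|+\sigma|\nabla u|\big)<\infty.
$$
Fix $x\in B_{3/4}$, and let $s=\sigma(x)$ and $\tilde u=u(x+s\,\cdot)$. The ball $B(x,4s)$ lies in $B_{3/4}$, and $\sigma\ge s/2$ on it. Hence
$$
\|\tilde u\|_{B_4}\le2^{d+4}s^{-d-\alpha}M.
$$
Furthermore $\|\tilde u\|_*\le cs^{-d}\|u\|_*$ and $1+s^\alpha m(x)\ge e^{-1}s^\alpha(1+m(0))$. Lemma \ref{step} applied to $\tilde u$ gives
$$
s^{d+\alpha}\big(|u(x)|+s|\nabla u(x)|\big)\le\frac M2+c\,\frac{\|u\|_*}{1+m(0)}.
$$
Take the supremum over $x$ and absorb $M/2$. Since $\sigma\ge\theta/4$ on $B_{1/2}$, the lemma follows.
\end{proof}

For nonnegative solutions there is a matching lower bound. It rests on the following form of the maximum principle.

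\begin{lemma}\label{touch}
Let $w\in\calF(U)$ be nonnegative on $\R^d$, and let $Lw=g$ in $U$ with $g$ continuous. If $x_0\in U$ and $w(x_0)=0$, then $\int w(y)\nu(y-x_0)\,dy\le-g(x_0)$.
\end{lemma}

\begin{proof}
Assume $x_0=0$ and $B_s\subset U$. For $t>0$ put $\zeta=\chi(\cdot/s)$, $f=w-t\zeta$ and $\psi=f_-$. Then $\psi\in\Lip_c(B_s)$, $\psi(0)>0$, and $f_+=w$ outside $B_s$. Since $\calE(\psi,\psi)\ge0$ and $f_+\psi=0$,
$$
\int(g-tL\zeta)\psi=\calE(f,\psi)\le\calE(f_+,\psi)=-\iint\psi(x)f_+(y)\nu(y-x)\,dx\,dy.
$$
Divide by $\int\psi$. Regarding $\nu$ as a function of the radius, we get
$$
\int_{B_s^c}w(y)\nu(|y|+s)\,dy\le\sup_{B_s}(-g)+t\|L\zeta\|_\infty.
$$
Let $t\to0$ and then $s\to0$.
\end{proof}

\begin{lemma}\label{lower}
If the solution $u$ in Lemma \ref{upper} is nonnegative, then
$$
\frac{\|u\|_*}{1+m(0)}\le c\inf_{B_{1/2}}u.
$$
\end{lemma}

\begin{proof}
We know that $u\in\calF(B_1)$, so $v=e^{-W}u$ satisfies \eqref{veq}. Let $t\ge0$ be the largest number such that $w=v-t\chi\ge0$. Then $t\le\inf_{B_{1/2}}v$. By compactness $w(x_0)=0$ for some $x_0\in\supp\chi$, and so $v(x_0)\le t$. The function
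$$
Lw=H_Ww-mv+t(H_W\chi-L\chi)
$$
is continuous in $B_1$. By Lemmas \ref{touch} and \ref{subst}(a),
$$
\int w(y)\nu(y-x_0)\,dy+H_Ww(x_0)\le c\,t(1+m(0)).
$$
Since $w(x_0)=0$, the left side equals $\int e^{W(y)-W(x_0)}w(y)\nu(y-x_0)\,dy$, which is at least $c^{-1}\|w\|_*$. Hence $\|v\|_*\le\|w\|_*+ct\le ct(1+m(0))$. It remains to recall that $|W|\le1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $0<r<r_q(x)$ and scale $B(x,r)$ to $B_1$. If $u$ is bounded, Lemma \ref{upper} gives $|\nabla u(0)|\le c\|u\|_\infty$. If $u$ is nonnegative, Lemmas \ref{upper} and \ref{lower} give
$$
\Lip(u,B_{1/2})\le c\inf_{B_{1/2}}u.
$$
For positive $u$ this implies $\Lip(\log u,B_{1/2})\le c$. Scaling back and letting $r\to r_q(x)$, we obtain \eqref{grad} and the first inequality in \eqref{twosided}.

Now let $u$ be positive and $0<r<\ell_u(x)$. Scale $B(x,r)$ to $B_1$ and normalize $u(0)=1$. Put $W=\chi\log u$, extended by zero, so that $\|W\|\le c$. The function $v=e^{-W}u$ belongs to $\calF(B_1)$ and equals $1$ on $B_{3/4}$. So \eqref{identity} and \eqref{form} give
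$$
q=LW+Lv-H_Wv\quad\text{in }B_{3/4}.
$$
Let $Z=\R^d\setminus B_{3/4}$ and apply Lemma \ref{subst}(b) to $v-1$. We find $q=LW+f-m$ in $B_{3/4}$, where
$$
m=e^{-W}\,\nu*(u1_Z),\qquad f=e^{-W}\,\nu*(e^W1_Z)-H_W1.
$$
For $y\in B_{1/2}$ and $z\in Z$ we have $|\nabla\nu(y-z)|\le4(d+\alpha)\nu(y-z)$. As $u$ is positive, it follows that $m>0$ and $\Lip(\log m,B_{1/2})\le c$. By \eqref{far} and Lemma \ref{subst}(a), $f$ agrees on $B_{1/2}$ with a function whose norm $\|\cdot\|_{\Di}$ is at most $c$. By Lemma \ref{solve}, $f=LW'$ in $B_{1/2}$ with $\|W'\|\le c$.

Thus $q=L(W+W')-m$ is $c$-admissible in $B_{1/2}$. In the original scale Lemma \ref{shrink} gives $r_q(x)\ge r/c$. This proves the second inequality in \eqref{twosided}.
\end{proof}

The Kato condition entered this proof only through the first paragraph of the proof of Lemma \ref{upper}, on a ball where $q=LW-m$. For $\alpha\le1$ it holds there automatically. Indeed, $LW$ is bounded if $\alpha<1$. If $\alpha=1$, then $LW$ is locally in every $L^p$, $p<\infty$, by \eqref{far} and the boundedness of the Riesz transforms. So for $\alpha\le1$ Theorem \ref{main} is valid for all $q\in L^1_{\loc}(D)$.

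\section{Proof of Propositions \ref{test} and \ref{counter}}

\begin{proof}[Proof of Proposition \ref{test}]
Scale $B(x,r)$ to $B_1$, so that $q_{x,r}=\chi q$. By $R_\lambda\le ck$, \eqref{res} and the Kato condition, the functions $F_\lambda=R_\lambda*(\chi q)$, $\lambda\ge1$, are bounded and continuous. By dominated convergence $F_\lambda(0)$ is continuous in $\lambda$ and tends to $0$ as $\lambda\to\infty$. So the number $\lambda$ in the statement exists. Write $F=F_\lambda$ for this value. Either $\lambda=1$ or $F(0)=-1$.

Suppose first that $q=LW-m$ is $1$-admissible in $B_1$. Truncating $\nu$ as in Lemma \ref{subst}(c), we get the product rule $\chi LW=L(\chi W)-WL\chi+\Gamma$, where
$$
\Gamma(y)=\int\big(\chi(y+z)-\chi(y)\big)\big(W(y+z)-W(y)\big)\nu(z)\,dz.
$$
The bounds on $a$ and $b$ in the proof of Lemma \ref{subst}(a) show that $\|\Gamma\|_{\Di}\le c$. Hence, by Lemma \ref{resolvent}(a), the function
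$$
F+R_\lambda*(\chi m)=\chi W-\lambda R_\lambda*(\chi W)+R_\lambda*(\Gamma-WL\chi)
$$
has norm $\|\cdot\|$ at most $c$. Since $F(0)\ge-1$, this implies
$$
c\ge R_\lambda*(\chi m)(0)\ge\frac{m(0)}e\int_{B_{3/4}}R_\lambda\ge\frac{m(0)}{e\lambda}\int_{B_{3/4}}R_1.
$$
Thus $m(0)\le c\lambda$, and $\|R_\lambda*(\chi m)\|\le\|\chi m\|/\lambda\le c$. We conclude that $\Lip(F)\le N_0$ for some $N_0=N_0(d,\alpha)\ge1$. This proves the first inequality.

Conversely, suppose that $\Lip(F)\le N_0$. We first bound $\|F\|_\infty$. Given $y\in\R^d$ and $s\ge1$, choose $y'$ with $|y'-y|=2s$ and $|y'|\ge2s$. Let $\varphi$ be the multiple of $\chi((\cdot-y')/s)$ with integral $1$. We have $(L+\lambda)F=\chi q$ in $\R^d$ and $\varphi=0$ in $B_1$, so
$$
\Big|\int F\varphi\Big|=\lambda^{-1}\Big|\int FL\varphi\Big|\le cs^{-\alpha}\|F\|_\infty.
$$
Therefore $|F(y)|\le3sN_0+cs^{-\alpha}\|F\|_\infty$. Choosing $s$ large we obtain $\|F\|\le c$.

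In $B_{3/4}$ we have $q=LF+\lambda F$. If $\lambda=1$, then Lemma \ref{solve} shows that $q$ is $c$-admissible in $B_{3/4}$ with $m=0$. If $F(0)=-1$, then $-F\ge1/2$ in $B_{1/(2N_0)}$, and $q$ is $c$-admissible in this ball with $W=F$ and $m=-\lambda F$. In both cases Lemma \ref{shrink} gives $r_q(x)\ge r/c$ in the original scale.
\end{proof}

\begin{proof}[Proof of Proposition \ref{counter}]
For bounded $q\le0$ the function $E^x\exp\big(\int_0^{\tau_D}q(X_s)ds\big)$ takes values in $(0,1]$, and it is $q$-harmonic in $D$ by the strong Markov property. By Theorem \ref{diff}(i) it remains to make the potential of $q$ nondifferentiable.

(i) Assume $z=0$ and $B_s\Subset D$, with $s\le1$. Put $q(y)=-\omega((y_1)_+\wedge1)$. Since $\omega$ is subadditive, it is a modulus of continuity of $q$. As in \cite{K2013}, we compare values at reflected points. For $V=K*(q1_{B_s})$ and $t>0$,
$$
\frac{V(-te_1)-V(te_1)}{2t}=\int_{B_s\cap\{y_1>0\}}\frac{K(y-te_1)-K(y+te_1)}{2t}\,\omega(y_1)\,dy.
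$$
The integrand is nonnegative, because $K$ is radially decreasing. Restrict the integral to the cone $y_1>|y|/2$ and use Fatou's lemma and \eqref{gradK}. The lower limit as $t\to0$ is then at least
$$
c\int_0^s\omega(\rho/2)\rho^{\alpha-2}\,d\rho=\infty.
$$

(ii) Consider
$$
V_0(y)=\sum_{n\ge0}2^{-n}\cos(2^ny_1),\qquad q_0(y)=\sum_{n\ge0}2^{-n(1-\alpha)}\cos(2^ny_1).
$$
Both series converge uniformly, so $LV_0=q_0$. Splitting the second series where $2^n\approx|y-y'|^{-1}$ gives $|q_0(y)-q_0(y')|\le c|y-y'|^{1-\alpha}$. Hardy \cite{H1916} proved that $\sum a^n\cos(b^nt)$ has no finite derivative at any point if $0<a<1$ and $ab\ge1$. So $V_0$ is nowhere differentiable.

Put $q=q_0-\|q_0\|_\infty$. For a ball $B\Subset D$ of radius at most $1$, the function $K*(q1_B)-V_0$ is of class $C^1$ in $B$, by Lemma \ref{solve} and Weyl's lemma. Hence $K*(q1_B)$ is nowhere differentiable in $B$.
\end{proof}

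\section{Applications}

\begin{proof}[Proof of Corollary \ref{kato}]
In this proof $C$ denotes constants independent of $x\in D$. The function $V$ is continuous and $|V(y)|\le C(1+|y|)^{\alpha/2}$. As $D$ is bounded, for every $B(x,r)\subset D$ the function $\tilde V=V(x+r\,\cdot)$ satisfies
$$
\sup_{B_1}|\tilde V|+\|\tilde V\|_*\le C,\qquad L\tilde V=\tilde q:=r^\alpha q(x+r\,\cdot)\quad\text{in }B_1.
$$

Suppose that $\delta_D|\nabla V|\le C$, and take $r=\delta_D(x)/2$. Then $\|\chi\tilde V\|\le C$, and $\|L((1-\chi)\tilde V)\|_{B_{1/2}}\le C$ by \eqref{far}. By Lemma \ref{solve}, $\tilde q$ is $C$-admissible in $B_{1/2}$ with $m=0$. Lemma \ref{shrink} gives $r_q\ge\delta_D/C$, and \eqref{old} follows from \eqref{grad}.

Conversely, suppose that \eqref{old} holds. By \eqref{twosided} we may take $r=\delta_D(x)/C$ so that $\tilde q=LW-m$ is $1$-admissible in $B_1$. Testing $m=L(W-\tilde V)$ with $\chi$ gives $m(0)\le C$, hence $\|m\|_{B_1}\le C$. By Lemma \ref{solve}, $m=LW'$ in $B_1$ with $\|W'\|\le C$. The function $h=\tilde V-W+W'$ satisfies $Lh=0$ in $B_1$ and $\|h\|_*\le C$. Lemma \ref{upper} with zero potential gives $|\nabla h(0)|\le C$. Thus $r|\nabla V(x)|=|\nabla\tilde V(0)|\le C$.
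\end{proof}

\begin{proof}[Proof of Corollary \ref{dini}]
Let $s>0$ satisfy $s^{-1}\ge r^{-1}+\Omega(r)$. Then $s\le r$ and $s\Omega(s)\le1$. Scale $B(x,s)$ to $B_1$. The new potential $\tilde q$ has the modulus $\tilde\omega(t)=s^\alpha\omega(st)$, and
$$
\int_0^1\tilde\omega(t)t^{\alpha-2}\,dt=s\Omega(s)\le1,\qquad\text{whence }\tilde\omega(1/2)\le2.
$$
So $\tilde q-\tilde q(0)$ agrees on $B_{1/2}$ with a function whose norm $\|\cdot\|_{\Di}$ is at most $3$. Lemma \ref{solve}, Weyl's lemma and Theorem \ref{diff}(ii) show that $u$ is of class $C^1$ near $x$. Lemma \ref{solve} also shows that $\tilde q$ is $c(1+\tilde q_+(0))$-admissible in $B_{1/2}$, with the constant function $m=\tilde q_-(0)$. By Lemma \ref{shrink}, $r_q(x)\ge s/c$ as soon as $\tilde q_+(0)\le c$.

To prove \eqref{dini2}, take $s^{-1}=r^{-1}+\Omega(r)+q_+(x)^{1/\alpha}$. Then $\tilde q_+(0)\le1$, and \eqref{grad} applies.

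To prove \eqref{dini1}, take $s^{-1}=r^{-1}+\Omega(r)$, and let $\tilde u=u(x+s\,\cdot)$ and $\varphi=\chi(2\,\cdot)$. We have $L\varphi<0$ wherever $\varphi=0$. So $\{L\varphi\ge0\}$ is a compact subset of $\{\varphi>0\}$, and $L\varphi\le c\varphi$ on $\R^d$. Since $\tilde u\ge0$,
$$
(\tilde q(0)-2)\int\tilde u\varphi\le\int\tilde q\tilde u\varphi=\int\tilde uL\varphi\le c\int\tilde u\varphi.
$$
If $\int\tilde u\varphi=0$, then $u$ vanishes near $x$ and there is nothing to prove. Otherwise $\tilde q(0)\le c$, and \eqref{grad} applies again.
\end{proof}

We close with three examples.

First, let $D$ be bounded and let $q$ be as in Corollary \ref{dini}. The Dirichlet eigenfunctions $\varphi_n$ of $L-q$ are bounded solutions for the potentials $q+\lambda_n$, which all have the modulus $\omega$. So the ground state $\varphi_1$ satisfies \eqref{dini1} with a constant independent of $D$ and $\lambda_1$. The eigenfunction $\varphi_n$ satisfies \eqref{dini2} with $(q(x)+\lambda_n)_+^{1/\alpha}$ in place of $q_+(x)^{1/\alpha}$. This makes the upper bounds of \cite[Section 6]{K2013} explicit in $D$, $q$ and $n$.

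Second, let $D\ne\R^d$ be any open set and $q=-\mu\delta_D^{-\beta}$ with $\mu,\beta\ge0$. This covers critical ($\beta=\alpha$) and supercritical ($\beta>\alpha$) killing, which in general lie outside $\calJ^\alpha$. Taking $W=0$ and $m=-q$ we get $r_q\ge\delta_D/(2+2\beta)$. So all nonnegative solutions satisfy
$$
|\nabla u(x)|\le c(d,\alpha)(1+\beta)\frac{u(x)}{\delta_D(x)},\qquad x\in D,
$$
uniformly in $\mu$.

Third, let $\varphi_1$ be the ground state of $L+|x|^\beta$ on $\R^d$, where $\beta>0$, so that $q=\lambda_1-|x|^\beta$. For large $|x|$ the same choice $W=0$, $m=-q$ gives $r_q(x)\ge|x|/c(\beta)$. Hence $|\nabla\varphi_1(x)|\le c(\beta)\varphi_1(x)/|x|$ near infinity.

\end{document}
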